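# Best-of-Both-Worlds Core Stability in Participatory Budgeting

Claude

*Autonomous unpublished manuscript*

**Abstract.** When projects are divisible, the Lindahl equilibrium gives a participatory budgeting (PB) outcome in the core. We ask whether a lottery over discrete outcomes can deliver this outcome ex ante while remaining core stable ex post. For arbitrary additive utilities, arbitrary costs and any $\varepsilon\in(0,1)$, we construct a lottery that funds each project with probability at least $1-\varepsilon$ times its Lindahl level. Every outcome of the lottery is in the core up to $O(1/\varepsilon)$ projects and is budget balanced up to one project (BB1). If spending may grow by a factor $1+\varepsilon$, there is no ex-ante loss at all. The ex-post error does not depend on the instance, and its order $1/\varepsilon$ is optimal, even in approval-based committee voting.

## 1 Introduction

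In participatory budgeting (PB), voters decide which public projects to fund from a common budget. Proportionality asks that each group of voters be served about as well as it could serve itself with its share of the money. The *core* imposes this requirement on all groups at once.

A single discrete outcome can promise nothing to a group whose share is below the cost of the projects it wants. Aziz, Lu, Suzuki, Vollen and Walsh [2024] therefore proposed lotteries that are fair both in expectation and after the draw, a goal known as *best-of-both-worlds* (BoBW) fairness. They obtained such lotteries for binary utilities and cost utilities, with fair share axioms ex ante. For general additive utilities they proved an impossibility, and they left efficiency as a direction for future work. Earlier, for committee voting, they had asked whether ex-ante efficiency or the fractional core can be combined with ex-post proportionality [Aziz et al., 2023].

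Each half of this question now has a good answer. The Lindahl equilibrium gives a fractional outcome in the core [Foley, 1970; Kroer and Peters, 2025], and a discrete outcome in the core up to one project always exists [Becker et al., 2026; Skowron, 2026]. Neither gives the other. The discrete outcome may ignore small groups entirely. Randomized rounding of the Lindahl outcome makes a utility of $U$ fluctuate by about $\sqrt U$, and the unlucky voters may then form a blocking coalition.

In this paper we determine, up to a constant factor, how much ex-post stability must be given up to implement the Lindahl outcome.

### 1.1 Our Results

In Section 3, we define the core notions and the Lindahl equilibrium.

In Section 4.1, we prove lower bounds. Giving every voter a $1-\varepsilon$ fraction of her Lindahl utility can force an ex-post violation of $\Omega(1/\varepsilon)$ projects. No constant fraction is attainable under exact justified representation (JR), or if the budget may never be exceeded.

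In Section 4.2, we prove our main result, a matching upper bound for general PB (Theorem 4.3). Its ex-ante guarantee holds project by project, and its ex-post guarantee has no multiplicative loss. As a consequence, every instance has a BB1 lottery that is ex-ante in the $(1-\varepsilon)$-core and ex-post in the core up to $50/\varepsilon$ projects (Corollary 4.4). Table 1 summarizes the results.

| | Fraction of Lindahl ex ante | Ex post | Spending | Result |
|---|---|---|---|---|
| ✓ | $1-\varepsilon$ | core up to $50/\varepsilon$ | $B$, BB1 | Theorem 4.3(a) |
| ✓ | $1$ | core up to $50/\varepsilon$ | $(1+\varepsilon)B$, BB1 | Theorem 4.3(b) |
| ✗ | $1-\varepsilon$ | core up to $o(1/\varepsilon)$ | $(1+\varepsilon)B$, BB1 | Theorem 4.1(a) |
| ✗ | any positive constant | JR | $B$, BB1 | Theorem 4.1(b) |
| ✗ | any positive constant | core up to a constant | never above $B$ | Proposition 4.2 |

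*Table 1: Compatibility (✓) and impossibility (✗) results.*

### 1.2 Related Work

The closest positive result is due to Avramidis, de Berg and Schmidt-Kraepelin [2026]. They combine the exact ex-ante core with the ex-post core up to one candidate, in committee elections with antichain single-peaked preferences. We place no restriction on the additive utilities or the costs. For unrestricted approval ballots, Aziz et al. [2023] and Suzuki and Vollen [2024] combine weaker ex-ante axioms with justified representation axioms. Jin, Liu and Tao [2026] study the limits of BoBW guarantees in that setting, and our Theorem 4.1(b) is a simple result in the same spirit.

Fain, Goel and Munagala [2016] brought the Lindahl equilibrium to PB, and Kroer and Peters [2025] treated projects with funding caps. We describe its prices by a rate for each voter and a discount for each project, following Goel, Jiang and Zhou [2026]. Fain, Munagala and Shah [2018] and Munagala et al. [2022] round fractional solutions into an approximate core, with a multiplicative ex-post loss.

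Becker, Greger and Peters [2026] proved that the core is non-empty for approval committees, and Skowron [2026] extended their method to the core up to one project in general PB. From them we take the idea of maximizing a potential whose optimum is certified by payments and reserves. We also use dependent rounding [Gandhi et al., 2006], pipage rounding of a multilinear extension [Calinescu et al., 2011], and a standard separation argument [Carr and Vempala, 2002]. The new ingredients are a potential anchored at the Lindahl prices and the comparison of price systems that bounds its spending.

## 2 Preliminaries

An instance has voters $N=\{1,\dots,n\}$, a finite set of projects $C$, and a budget $B$. Costs satisfy $0<\operatorname{cost}(c)\le B\le\operatorname{cost}(C)$. Each voter's share is $b=B/n$. Voter $i$ has utility $u_{ic}\ge0$ for project $c$, scaled so that $\max_c u_{ic}=1$. *Approval-based committee voting* is the case of unit costs, binary utilities and an integer budget $k$. We write $s_+=\max\{s,0\}$.

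**Outcomes.** A *fractional outcome* is a vector $y\in[0,1]^C$. We set $\operatorname{cost}(y)=\sum_c y_c\operatorname{cost}(c)$ and $u_i(y)=\sum_c y_cu_{ic}$. An *(integral) outcome* is a set $W\subseteq C$, identified with its indicator vector.

An outcome $W$ is *BB1* for a budget $B'$ if one of the following holds:

- $\operatorname{cost}(W)\le B'\le\operatorname{cost}(W\cup\{c\})$ for some $c\notin W$;
- $\operatorname{cost}(W\setminus\{c\})\le B'\le\operatorname{cost}(W)$ for some $c\in W$.

**Lotteries and implementation.** A *lottery* is a distribution over outcomes, and it *implements* the vector $(\Pr[c\in W])_{c\in C}$. A property holds *ex ante* if this vector has it, and *ex post* if all outcomes in the support have it. A *BB1 lottery for $B'$* has expected cost $B'$ and is ex-post BB1 for $B'$.

**Theorem 2.1** (Aziz et al. [2024], Theorem 3.2). *Let $B\le B'\le\operatorname{cost}(C)$. Every fractional outcome of cost $B'$ is implemented by a BB1 lottery for $B'$.*

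## 3 Core Concepts

A fractional outcome $y$ is *affordable* for a non-empty group $S\subseteq N$ if $\operatorname{cost}(y)\le|S|b$. Shares always refer to the original budget $B$.

**Definition 3.1** ($\rho$-core). A fractional outcome $x$ is in the *$\rho$-core* if, whenever $y$ is affordable for $S$, some $i\in S$ has $u_i(x)\ge\rho\,u_i(y)$. The $1$-core is the *fractional core*.

For $S=N$, this is weak Pareto efficiency up to the factor $\rho$. For groups of identical voters, it is the Strong Unanimous Fair Share axiom of Aziz et al. [2024] up to the factor $\rho$.

**Definition 3.2** (Core up to $\alpha$ projects). An outcome $W$ is in the *core up to $\alpha$ projects* if, whenever $y$ is affordable for $S$, some $i\in S$ has $u_i(W)\ge u_i(y)-\alpha$.

This definition allows fractional deviations, which only strengthens it. The property is preserved when projects are added to $W$.

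**Prices.** Given *rates* $r\in\mathbb R_{>0}^N$, define
$$Q_c(r)=\sum_i r_iu_{ic},\qquad \tau_c(r)=\frac{\operatorname{cost}(c)}{\max\{\operatorname{cost}(c),Q_c(r)\}},\qquad p_{ic}(r)=r_iu_{ic}\tau_c(r).$$
Voter $i$ offers $r_i$ per unit of utility, and the offers for $c$ are scaled down if they exceed its cost. The total price of $c$ is
$$P_c(r)=\sum_ip_{ic}(r)=\min\{Q_c(r),\operatorname{cost}(c)\}.$$

**Definition 3.3** (Lindahl equilibrium). A fractional outcome $x$ and rates $\pi$ form a *Lindahl equilibrium* if

- $\sum_cx_cp_{ic}(\pi)=b$ for every voter $i$; and
- $x_c=1$ when $Q_c(\pi)>\operatorname{cost}(c)$, and $x_c=0$ when $Q_c(\pi)<\operatorname{cost}(c)$.

These conditions imply $\operatorname{cost}(x)=B$. We use the term only for equilibria with prices of this product form. For approval committees, these are the proportional-payment solutions of Goel et al. [2026]. The next two facts are standard, and we include their short proofs.

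**Lemma 3.4.** *Let $z$ be a fractional outcome, $r$ a rate vector and $\alpha\ge0$. Suppose that $z_c=1$ whenever $Q_c(r)>\operatorname{cost}(c)$, and that $\sum_cz_cp_{ic}(r)+\alpha r_i\ge b$ for all $i$. If $y$ is affordable for $S$, then some $i\in S$ has $u_i(y)\le u_i(z)+\alpha$. In particular, a Lindahl outcome is in the fractional core.*

*Proof.* We have $\sum_{i\in S}\sum_cy_cp_{ic}(r)\le\operatorname{cost}(y)\le|S|b$. So some $i\in S$ has $\sum_cy_cp_{ic}(r)\le b$, and hence $\sum_c(y_c-z_c)u_{ic}\tau_c(r)\le\alpha$. If $\tau_c(r)<1$ then $y_c-z_c\le0$. Removing the factors $\tau_c(r)$ therefore cannot increase the sum. ∎

**Lemma 3.5.** *A Lindahl equilibrium exists if all utilities are positive and $\operatorname{cost}(C)>B$.*

*Proof.* For $\xi\in\mathbb R^N$, let $\pi_i=e^{\xi_i}$ and consider the convex function
$$-b\sum_i\xi_i+\sum_c\operatorname{cost}(c)\Big(\log\frac{Q_c(\pi)}{\operatorname{cost}(c)}\Big)_+.$$
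With $\xi^*=\max_i\xi_i$, it is at least $\operatorname{cost}(C)\xi^*_+-B\xi^*+b\sum_i(\xi^*-\xi_i)$ minus a constant, so it has a minimizer. There, zero is a subgradient. This gives a vector $x$ that satisfies the second condition of Definition 3.3 and
$$b=\sum_cx_c\operatorname{cost}(c)\frac{\pi_iu_{ic}}{Q_c(\pi)}=\sum_cx_cp_{ic}(\pi)\quad\text{for all }i. \qquad ∎$$

## 4 BoBW Core Stability in General PB

### 4.1 Impossibility: Ex-ante Lindahl + Stronger Ex-post Guarantees

In committee voting, *JR* requires that any group of at least $n/k$ voters with a commonly approved project contains a voter with positive utility.

**Theorem 4.1.** *The following hold in approval-based committee voting.*

*(a) For each $0<\varepsilon\le1/128$, there is an instance with a Lindahl outcome $x$ and the following property. Suppose that a lottery over outcomes of size at most $(1+\varepsilon)k+1$ gives each voter $i$ expected utility at least $(1-\varepsilon)u_i(x)$ and is ex-post in the core up to $\alpha\ge0$ projects. Then $\alpha\ge\frac1{2048\varepsilon}-3$.*

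*(b) For each $\rho>0$, there is an instance with a Lindahl outcome $x$ in which no ex-post BB1, ex-post JR lottery gives each voter $i$ expected utility at least $\rho\,u_i(x)$.*

*Proof.* Fix integers $d\ge2$ and $k$, put $U=k/d$, and let $L$ be large in terms of $d$ and $k$. The instance is as follows.

- There is a set $G$ of $dL$ projects.
- For each $L$-subset of $G$, one *ordinary* voter approves that subset. Let $n_0$ be the number of ordinary voters.
- One *special* voter approves exactly $G$.
- For each set $S$ of $n_0/d$ ordinary voters, there are $k$ further projects approved exactly by $S$.

Every project is approved by $n_0/d$ ordinary voters. Let $x$ spread the budget evenly over $G$. Give the ordinary voters rate $b/U$ and the special voter rate $b/k$. Then $Q_c=1$ on $G$ and $Q_c<1$ elsewhere, and each voter spends $b$. So this is a Lindahl equilibrium, and the special voter has utility $k$ in it.

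Fix an outcome $W$ with $j=|W\cap G|$. For a uniformly random ordinary voter, let $u$ be her utility from $W$ and $X\le u$ her utility from $W\cap G$. Then $\mathbb Eu=|W|/d$. The variable $X$ has mean $j/d$, and its law tends to $\mathrm{Bin}(j,1/d)$ as $L\to\infty$.

(a) Take $d=64$ and $U=\lfloor1/(64\varepsilon)\rfloor^2\ge4$. The special voter's guarantee implies that some $W$ in the support has $j\ge(1-\varepsilon)k$. Let $Z=X-j/d$ and $\sigma^2=\mathbb EZ^2$.

The limiting binomial has variance $v>U/4\ge1$ and fourth central moment at most $3v^2+v<4v^2$. Only finitely many values of $j$ are possible, so for large $L$ we have $\sigma\ge\sqrt U/2$ and $\mathbb EZ^4\le4\sigma^4$. By Hölder's inequality,
$$\mathbb EZ_+=\tfrac12\mathbb E|Z|\ge\frac{\sigma^3}{2(\mathbb EZ^4)^{1/2}}\ge\frac\sigma4 .$$

Any $n_0/d$ ordinary voters can afford $U-1$ projects that they all approve. Hence less than a $1/64$ fraction of the ordinary voters have utility below $\ell=(1-\varepsilon)U-1-\alpha$. These exceptional voters have $u\ge X\ge\ell+Z$, and all others have $u\ge\ell+Z_+$. By Cauchy–Schwarz,
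$$(1+\varepsilon)U+1\ \ge\ \mathbb Eu\ \ge\ \ell+\frac\sigma4-\frac{\sigma}{\sqrt{64}}\ \ge\ \ell+\frac{\sqrt U}{16}.$$
Thus $\alpha\ge\sqrt U/16-2\varepsilon U-2\ge\sqrt U/32-2\ge\frac1{2048\varepsilon}-3$.

(b) Take $k=d+1$, so that $n_0/d\ge n/k$. Some $W$ in the support has $j\ge\rho d$. JR gives $\Pr[u\ge1]\ge1-1/d$, and BB1 gives $\mathbb Eu\le1+2/d$. Therefore $\Pr[X\ge2]\le\Pr[u\ge2]\le3/d$. But as $L\to\infty$ and then $d\to\infty$, the lower limit of $\Pr[X\ge2]$ is at least $1-e^{-\rho}(1+\rho)>0$, a contradiction. ∎

The blocking groups in part (a) are cohesive, so the bound also applies to additive relaxations of extended justified representation. Next, we note that BB1 cannot be replaced by a hard budget constraint.

**Proposition 4.2.** *For each $\alpha$, there is an instance in which some voter has positive Lindahl utility but gets utility zero from every outcome that costs at most $B$ and is in the core up to $\alpha$ projects.*

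*Proof.* Let $B=1$ and let $K>2\alpha$ be a positive integer. Voter 1 approves $K$ projects of cost $1/K$ each, and voter 2 approves one other project of cost $1$. Funding half of every project is a Lindahl outcome, with rates $(1/K,1)$. An outcome within budget that serves voter 2 gives voter 1 nothing, although she can afford utility $K/2$. ∎

### 4.2 Ex-ante Lindahl + Ex-post Core up to $O(1/\varepsilon)$ Projects

**Theorem 4.3.** *Let $(x,\pi)$ be a Lindahl equilibrium and let $\varepsilon\in(0,1)$.*

*(a) There is a BB1 lottery for $B$ that is ex-post in the core up to $50/\varepsilon$ projects and has $\Pr[c\in W]\ge(1-\varepsilon)x_c$ for all $c$.*

*(b) There is a BB1 lottery for $\min\{(1+\varepsilon)B,\operatorname{cost}(C)\}$ that is ex-post in the core up to $50/\varepsilon$ projects and has $\Pr[c\in W]\ge x_c$ for all $c$.*

The following consequence does not assume that an equilibrium exists.

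**Corollary 4.4.** *For every instance and every $\varepsilon\in(0,1)$, there is a BB1 lottery for $B$ that is ex-ante in the $(1-\varepsilon)$-core and ex-post in the core up to $50/\varepsilon$ projects. With the spending of Theorem 4.3(b), the lottery can be ex-ante in the exact fractional core.*

#### 4.2.1 The Rule: BW-Lindahl-PB

Set $\theta=1/(\varepsilon+\varepsilon^2/2)$. The two parts of the theorem use different parameters:

- for (a), let $B'=B$ and $\rho=\theta/(1+\theta)$, which is at least $1-\varepsilon$;
- for (b), let $B'=\min\{(1+\varepsilon)B,\operatorname{cost}(C)\}$ and $\rho=1$.

Voter $i$ never offers a rate below the *floor* $(1-\varepsilon)\pi_i$. At a rate $r\ge(1-\varepsilon)\pi_i$, her *reserve* is
$$\Gamma_i(r)=\frac{12}\varepsilon\,r+\frac{32}{\varepsilon^2}\big(\min\{r,\pi_i\}-(1-\varepsilon)\pi_i\big).$$
This function is continuous and strictly increasing, and
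$$\frac{12}\varepsilon\,r\le\Gamma_i(r)\le\frac{44}\varepsilon\,r.\tag{1}$$
For $v\ge0$, define
$$f_i(v)=\min\{r\ge(1-\varepsilon)\pi_i:\ rv+\Gamma_i(r)\ge b\},\qquad\varphi_i(v)=\int_0^vf_i(s)\,ds.$$
Above the floor, $f_i(v)$ is the rate at which buying utility $v$ and keeping the reserve costs exactly $b$. At the floor, a voter may spend more than $b$. This lets a voter with a small share pay for an expensive project in the rare outcomes that contain it.

For a fractional outcome $z$ and a *shift* $a\in\mathbb R^N_{\ge0}$, let
$$E(z,a)=\min_{\tau\in(0,1]^C}\Big\{\sum_i\varphi_i\Big(a_i+\sum_cz_c\tau_cu_{ic}\Big)-\sum_cz_c\operatorname{cost}(c)\log\tau_c\Big\}.$$
A scalar shift denotes a constant vector. The *potential* of a set $V\subseteq C$ is $\Phi(V)=E(V,2)-\operatorname{cost}(V)$. Let $F$ be its multilinear extension: $F(z)=\mathbb E\,\Phi(V)$, where $V$ contains each $c$ independently with probability $z_c$.

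**Rule BW-Lindahl-PB.**

1. For each $w\in\mathbb R^C_{\ge0}$, let $z(w)$ maximize $F$ over $\{z\in[0,1]^C:w\cdot z\ge\rho\,w\cdot x\}$, with as few fractional coordinates as possible. Call $W(w)=\{c:z_c(w)=1\}$ a *base*.
2. Let $\mathcal Z$ be the set of fractional outcomes of cost $B'$ that fully fund some base. Choose a convex combination of members of $\mathcal Z$ that is coordinatewise at least $\rho x$.
3. Draw a member of this combination and round it by Theorem 2.1.

#### 4.2.2 The Analysis of BW-Lindahl-PB

We show that every base is in the core up to $50/\varepsilon$ projects (Lemma 4.7) and that $z(w)$ costs at most $B'$ (Lemma 4.8). The second fact makes Step 2 possible.

The function $f_i$ is continuous and non-increasing, so $\varphi_i$ is concave and differentiable. Moreover,
$$f_i(v/\gamma)<\gamma f_i(v)\qquad\text{for all }\gamma>1.\tag{2}$$
Indeed, for $r=f_i(v)$, the rate $\gamma r$ is above the floor and satisfies $(\gamma r)(v/\gamma)+\Gamma_i(\gamma r)>b$.

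The minimum defining $E(z,a)$ is attained, since $\varphi_i\ge0$ and $-\log\tau_c\to\infty$ as $\tau_c\to0$. Given a minimizer $\tau$, put $r_i=f_i(a_i+\sum_cz_c\tau_cu_{ic})$. The derivative of the objective in $\tau_c$ is $z_c(Q_c(r)-\operatorname{cost}(c)/\tau_c)$. So $\tau_c=\tau_c(r)$ whenever $z_c>0$, and $r$ solves
$$r_i=f_i\Big(a_i+\sum_cz_c\tau_c(r)u_{ic}\Big)\qquad\text{for all }i.\tag{3}$$

**Lemma 4.5.** *Let $r$ and $r'$ solve (3) for $(z,a)$ and $(z',a')$, respectively. If $a'_i-a_i\ge\sum_c(z_c-z'_c)_+$ for all $i$, then $r'\le r$.*

*Proof.* Suppose that $\gamma=\max_jr'_j/r_j>1$, with the maximum attained at $i$. Then $\tau_c(r')\ge\tau_c(r)/\gamma$ for all $c$, so
$$a'_i+\sum_cz'_c\tau_c(r')u_{ic}\ \ge\ a_i+\sum_cz_c\tau_c(r')u_{ic}\ \ge\ \frac1\gamma\Big(a_i+\sum_cz_c\tau_c(r)u_{ic}\Big).$$
By (2), $r'_i<\gamma r_i$, a contradiction. ∎

In particular, (3) has a unique solution, which we denote by $r(z,a)$. From now on, fix $w$ and write
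$$z=z(w),\qquad W=W(w),\qquad r=r(z,4),\qquad q=r(z,0).$$
Lemma 4.5 gives $r\le q$.

**Lemma 4.6.** *The vector $z$ has at most one fractional coordinate. There is $\lambda\ge0$ with $\lambda\,w\cdot(z-\rho x)=0$ such that*

*(i) $Q_c(r)+\lambda w_c\le\operatorname{cost}(c)$ whenever $z_c<1$;*

*(ii) $Q_c(q)+\lambda w_c\ge\operatorname{cost}(c)$ whenever $z_c>0$.*

*Proof.* Let $V\subseteq C$. Reusing a minimizer for shift $a$ at shift $a'$, concavity of the $\varphi_i$ gives
$$E(V,a')\le E(V,a)+r(V,a)\cdot(a'-a).$$
So $E(V,\cdot)$ is concave, with supergradient $r(V,a)$ at $a$.

Let $c\notin V$ and $u_c=(u_{ic})_{i\in N}$. Adding $c$ with discount $t$ has the same effect on the voters' terms as adding $tu_c$ to the shift. Hence
$$\Phi(V\cup\{c\})-\Phi(V)=\min_{0<t\le1}\Big\{\int_0^tQ_c\big(r(V,2+su_c)\big)\,ds-\operatorname{cost}(c)\log t\Big\}-\operatorname{cost}(c).\tag{4}$$
By Lemma 4.5, the integrand weakly decreases as $V$ grows. Thus $\Phi$ is submodular.

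Suppose that $z_c$ and $z_d$ are both fractional. Move $(z_c,z_d)$ along the line with direction $(w_d,-w_c)$, or with direction $(1,0)$ if both weights vanish. This preserves $w\cdot z$, and $F$ is convex on the line by submodularity. An endpoint is then a maximizer with fewer fractional coordinates, a contradiction.

The constraints in Step 1 are linear. So there is a multiplier $\lambda\ge0$ with $\lambda\,w\cdot(z-\rho x)=0$ such that $\partial_cF(z)+\lambda w_c$ is non-positive when $z_c<1$ and non-negative when $z_c>0$.

The derivative $\partial_cF(z)$ is an average of the quantities (4) over sets $V\not\ni c$ with $W\setminus\{c\}\subseteq V\subseteq\operatorname{supp}z$. For such a set, the positive parts of $V-z$ sum to at most $1$, and those of $z-V$ sum to at most $2$. The shift $2+su_c$ lies between $2$ and $3$, so Lemma 4.5 gives
$$r\le r(V,2+su_c)\le q.$$
Taking $t=1$ in (4) yields $\partial_cF(z)\le Q_c(q)-\operatorname{cost}(c)$, which proves (ii). In the other direction,
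$$\partial_cF(z)\ge\min_{0<t\le1}\{tQ_c(r)-\operatorname{cost}(c)\log t\}-\operatorname{cost}(c).$$
The right side is positive if $Q_c(r)>\operatorname{cost}(c)$, and equals $Q_c(r)-\operatorname{cost}(c)$ otherwise. This proves (i). ∎

Let $R_i=b-\sum_cz_cp_{ic}(r)$ be the money that voter $i$ has left, which may be negative. By (3),
$$R_i\le\Gamma_i(r_i)+4r_i,\quad\text{with equality if }r_i>(1-\varepsilon)\pi_i.\tag{5}$$

**Lemma 4.7.** *The base $W$ is in the core up to $50/\varepsilon$ projects.*

*Proof.* By Lemma 4.6(i), $W$ contains every $c$ with $Q_c(r)>\operatorname{cost}(c)$. Voter $i$ pays at most $r_i$ for the fractional project, so (1) and (5) give
$$\sum_{c\in W}p_{ic}(r)+(44/\varepsilon+5)\,r_i\ge b.$$
Now apply Lemma 3.4. ∎

The main step is to show that, although some voters overspend, the electorate as a whole does not.

**Lemma 4.8.** $\operatorname{cost}(z)\le B'$.

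*Proof.* For each voter $i$, define
$$t_i=r_i/\pi_i,\qquad h_i=(1-t_i)_+\in[0,\varepsilon],\qquad\Delta_i=\sum_cz_c\big(p_{ic}(q)-p_{ic}(r)\big).$$
For each project $c$, define
$$s_c=\operatorname{cost}(c)-P_c(r)\ge0,\qquad e_c=P_c(q)-P_c(r)\ge0.$$
Then
$$\operatorname{cost}(z)-B=\sum_cz_cs_c-\sum_iR_i,\qquad\sum_cz_ce_c=\sum_i\Delta_i.\tag{6}$$

Split the projects into $C_0=\{c:Q_c(\pi)\le\operatorname{cost}(c)\}$ and $C_1=C\setminus C_0$. Note that $x_c=1$ on $C_1$. Put
$$D_c=\sum_ip_{ic}(r)h_i^2\quad(c\in C_0),\qquad D_c=\min_{\beta\in\mathbb R}\sum_ip_{ic}(r)(h_i-\beta)^2\quad(c\in C_1).$$
Finally, let $Y_i=\sum_{c\in C_0}z_cp_{ic}(r)$.

We prove three claims. The first records facts about single voters.

**Claim 4.9.** *(a) If $\Delta_i>0$, then $R_i\ge\Gamma_i(r_i)$ and $\Delta_i\le4r_i-\big(\Gamma_i(q_i)-\Gamma_i(r_i)\big)\le4r_i$.*

*(b) If $R_i<0$, then $t_i=1-\varepsilon$ and $R_i+Y_i\ge0$.*

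*Proof of Claim.* (a) Since $\tau_c(q)\le\tau_c(r)$ for all $c$, the inequality $\Delta_i>0$ forces $q_i>r_i$. So $q_i$ is above the floor, and (3) gives $\sum_cz_cp_{ic}(q)=b-\Gamma_i(q_i)$. Thus $\Delta_i=R_i-\Gamma_i(q_i)$. Both assertions follow from this and (5).

(b) By (5), $r_i$ is at the floor. For $c\in C_1$, we have $Q_c(r)\ge(1-\varepsilon)Q_c(\pi)$, so
$$p_{ic}(r)\le\frac{r_iu_{ic}\operatorname{cost}(c)}{Q_c(r)}\le\frac{\pi_iu_{ic}\operatorname{cost}(c)}{Q_c(\pi)}=p_{ic}(\pi).$$
Hence $R_i+Y_i\ge b-\sum_{c\in C_1}p_{ic}(\pi)\ge0$. ∎

The second claim compares the prices at $r$ with the Lindahl prices.

**Claim 4.10.** $\displaystyle\sum_i(t_i-1)R_i\le\sum_c(z_c-x_c)s_c-\sum_cz_cD_c$.

*Proof of Claim.* Since $R_i=\sum_c\big(x_cp_{ic}(\pi)-z_cp_{ic}(r)\big)$, it suffices to treat one project $c$ at a time. Rescale money so that $\operatorname{cost}(c)=1$, and write
$$o_i=p_{ic}(\pi),\qquad p_i=p_{ic}(r),\qquad P=P_c(r),\qquad M=\sum_io_it_i.$$
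We have $\sum_io_i\le1$, with equality if $x_c>0$. So we must prove
$$z_c\sum_ip_i(1-t_i)-x_c(1-M)\le(z_c-x_c)s_c-z_cD_c.\tag{7}$$
Recall that $Q_c(r)>1$ implies $z_c=1$. For $c\in C_0$, we have $M=Q_c(r)$.

*Case 1: $c\in C_0$ and $M\le1$.* Here $p_i=t_io_i$ and $s_c=1-M$. Since $o_i(1-t_i)^2\ge p_ih_i^2$,
$$\sum_ip_i(1-t_i)=\sum_io_i(1-t_i)-\sum_io_i(1-t_i)^2\le s_c-D_c.$$
This gives (7).

*Case 2: $c\in C_0$ and $M>1$.* Here $z_c=1$, $s_c=0$ and $p_i=t'_io_i$, where $t'_i=t_i/M\le t_i$. The computation of Case 1, with $t'$ in place of $t$, gives $\sum_ip_i(1-t'_i)\le-D_c$. Therefore
$$\sum_ip_i(1-t_i)=1-M+M\sum_ip_i(1-t'_i)\le x_c(1-M)-D_c,$$
which is (7).

*Case 3: $c\in C_1$.* Here $x_c=1$, $M=Q_c(r)/Q_c(\pi)$ and $p_i=t_io_iP/M$. Thus
$$\sum_ip_it_i=PM+\sum_ip_i\frac{(t_i-M)^2}{t_i}\ge PM+D_c.$$
The inequality uses $(t-M)^2/t\ge\big((1-t)_+-(1-M)_+\big)^2$. This is clear when $t\le1$ or $M\ge1$. When $M<1<t$, it holds because $(t-M)/\sqrt t$ increases in $t$.

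It follows that the left side of (7) is at most $-(1-z_cP)(1-M)-z_cD_c$. It remains to check that $(1-z_cP)(1-M)\ge(1-z_c)s_c$. If $Q_c(r)>1$, both sides vanish. Otherwise $M\le P$, so $1-M\ge s_c\ge0$, and also $1-z_cP\ge1-z_c\ge0$. ∎

Conditions (i) and (ii) of Lemma 4.6 use different rates. The third claim bounds the resulting error.

**Claim 4.11.** $\displaystyle\sum_{c\in C_0}z_ce_c\le\frac12\sum_cz_cD_c+4\sum_{i:\,h_i<\varepsilon/2}r_i$.

*Proof of Claim.* Let $\kappa_i=q_i/r_i-1\ge0$, and let $m_i$ be the point of $[0,1]$ nearest to $4h_i/\varepsilon-8\kappa_i/\varepsilon^2$. For all real $H$ and $K$, we have $(4H/\varepsilon-8K/\varepsilon^2)K\le H^2/2$. Projection onto $[0,1]$ is monotone and $1$-Lipschitz, so
$$m_i\kappa_i\le\tfrac12h_i^2,\qquad(m_i-m_j)(\kappa_i-\kappa_j)\le\tfrac12(h_i-h_j)^2.\tag{8}$$
With $\delta_{ic}=p_{ic}(q)-p_{ic}(r)$, we have the identity
$$\sum_{c\in C_0}z_ce_c=\sum_i(1-m_i)\Delta_i+\sum_{c\in C_0}z_c\sum_im_i\delta_{ic}+\sum_{c\in C_1}z_c\sum_i(m_i-1)\delta_{ic}.$$
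We bound its three terms in turn.

*First term.* By Claim 4.9(a), each summand is at most $4r_i$. Suppose that $h_i\ge\varepsilon/2$ and $m_i<1$. Then $\kappa_i>\varepsilon^2/8$ and $(1+\varepsilon^2/8)r_i\le\pi_i$. So $\min\{q_i,\pi_i\}-r_i\ge\varepsilon^2r_i/8$, which gives $\Gamma_i(q_i)-\Gamma_i(r_i)\ge4r_i$. Claim 4.9(a) now forces $\Delta_i\le0$. The first term is therefore at most $4\sum_{i:h_i<\varepsilon/2}r_i$.

*Second term.* We have $\delta_{ic}\le\kappa_ip_{ic}(r)$. By (8), $\sum_im_i\delta_{ic}\le D_c/2$ for each $c\in C_0$.

*Third term.* Fix $c\in C_1$, and write $p_i=p_{ic}(r)$, $P=\sum_ip_i$ and $\bar m=\sum_ip_im_i/P$. We have $p_{ic}(q)=\zeta(1+\kappa_i)p_i$, where $\zeta=\tau_c(q)/\tau_c(r)\le1$. Since $\bar m\le1$ and $\sum_i\delta_{ic}=e_c\ge0$,
$$\sum_i(m_i-1)\delta_{ic}\le\sum_i(m_i-\bar m)\delta_{ic}=\frac\zeta{2P}\sum_{i,j}p_ip_j(m_i-m_j)(\kappa_i-\kappa_j).$$
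By (8), this is at most $\frac1{4P}\sum_{i,j}p_ip_j(h_i-h_j)^2=D_c/2$. ∎

We now combine the claims. Let $\mu_i=1+\theta(t_i-1)$. Adding $\theta$ times Claim 4.10 to the first identity in (6) gives
$$\operatorname{cost}(z)-B\le\sum_cs_c\big((1+\theta)z_c-\theta x_c\big)-\theta\sum_cz_cD_c-\sum_i\mu_iR_i.\tag{9}$$
Write $(1+\theta)z_c-\theta x_c=g_c+\chi x_c$, where $g_c=(1+\theta)(z_c-\rho x_c)$. Here $\chi=0$ in part (a) and $\chi=1$ in part (b). Since $P_c(r)\ge(1-\varepsilon)P_c(\pi)$, we have $\sum_cs_cx_c\le\varepsilon B$.

Next we bound $\sum_cs_cg_c$.

- If $g_c<0$, then $z_c<1$, and Lemma 4.6(i) gives $s_c\ge\lambda w_c$.
- If $g_c>0$, then $z_c>0$, and Lemma 4.6(ii) gives $s_c\le\lambda w_c+e_c$.
- We always have $g_c\le(1+\theta)z_c$. On $C_1$, we have $g_c\le(1+\theta)z_c-\theta\le z_c$.

As $\sum_c\lambda w_cg_c=0$, these facts and (6) give
$$\sum_cs_cg_c\le\sum_i\Delta_i+\theta\sum_{c\in C_0}z_ce_c.$$
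Substitute this into (9), apply Claim 4.11, and use $\sum_cz_cD_c\ge\sum_ih_i^2Y_i$. We obtain
$$\operatorname{cost}(z)-(1+\chi\varepsilon)B\le\sum_i\Big[\Delta_i+4\theta r_i\mathbf 1_{\{h_i<\varepsilon/2\}}-\mu_iR_i-\frac\theta2h_i^2Y_i\Big].$$

We show that every bracket is non-positive. The choice of $\theta$ gives $\theta\le1/\varepsilon$ and
$$\mu_i\ge1-\theta h_i\ge1-\theta\varepsilon=\theta\varepsilon^2/2\ge\varepsilon/3.$$

- *If $h_i<\varepsilon/2$*, then $\mu_i\ge1/2$ and (5) holds with equality. So $\mu_iR_i\ge(6/\varepsilon+2)r_i\ge4r_i+4\theta r_i\ge\Delta_i+4\theta r_i$.
- *If $h_i\ge\varepsilon/2$ and $R_i\ge0$*, we may assume $\Delta_i>0$. Then Claim 4.9(a) and (1) give $\mu_iR_i\ge4r_i\ge\Delta_i$.
- *If $h_i\ge\varepsilon/2$ and $R_i<0$*, then Claim 4.9 gives $\Delta_i\le0$, $h_i=\varepsilon$ and $\mu_i=\theta\varepsilon^2/2$. The bracket is at most $-\mu_i(R_i+Y_i)\le0$.

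Hence $\operatorname{cost}(z)\le(1+\chi\varepsilon)B$. Since also $\operatorname{cost}(z)\le\operatorname{cost}(C)$, the lemma follows. ∎

*Proof of Theorem 4.3.* By Lemma 4.8, we can raise coordinates of $z(w)$ until its cost is exactly $B'$. So for every $w\ge0$, some $z'\in\mathcal Z$ has $w\cdot z'\ge\rho\,w\cdot x$.

There are finitely many bases, so the convex hull of $\mathcal Z$ is a non-empty polytope. Suppose that it is disjoint from $\rho x+\mathbb R^C_{\ge0}$. Strict separation then gives $w\ge0$ with $w\cdot z'<\rho\,w\cdot x$ for all $z'\in\mathcal Z$, a contradiction. Thus Step 2 is well defined.

By Theorem 2.1, the rule yields a BB1 lottery for $B'$ with $\Pr[c\in W]\ge\rho x_c$ for all $c$. Rounding keeps fully funded projects, so every outcome in the support contains a base. By Lemma 4.7, every such outcome is in the core up to $50/\varepsilon$ projects. ∎

*Proof of Corollary 4.4.* If $\operatorname{cost}(C)=B$, fund every project. Otherwise, replace the utilities by $(1-\delta)u_{ic}+\delta$ for a small $\delta>0$. By Lemmas 3.4 and 3.5, the new instance has a Lindahl outcome in its fractional core. Theorem 4.3 then gives a lottery with the required properties for that instance.

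Let $\delta\to0$ along a sequence for which the lotteries converge. Every outcome in the support of the limit is eventually in the support along the sequence, so the limit is a BB1 lottery. For fixed $S$ and $y$, the conditions in Definitions 3.1 and 3.2 are finite disjunctions of weak inequalities, so they also pass to the limit. ∎

## 5 Conclusion

We showed that in general PB, a BB1 lottery can implement the Lindahl outcome up to a factor $1-\varepsilon$ with an ex-post core violation of $O(1/\varepsilon)$ projects, and that this order is optimal. The ex-ante core and the ex-post core can therefore be approached together, with an error that is independent of the instance.

Two questions remain. First, our theorem is an existence result, and we do not give a polynomial-time algorithm. Second, the lower bound concerns Lindahl utilities. A lottery that only needs to lie somewhere in the $(1-\varepsilon)$-core might achieve a smaller ex-post error than Corollary 4.4 provides.
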